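# Signal consumption excludes critical and radial blow-up in Keller–Segel systems with arbitrary motility and sensitivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the no-flux problem for

$$u_t=\Delta\big(u\phi(v)\big)-\nabla\cdot\big(uS(x,u,v)\nabla v\big),\qquad v_t=\Delta v-uf(v)$$

in smoothly bounded domains of $\mathbb R^n$, $n\ge2$. The motility $\phi$ is any smooth positive function, the sensitivity $S$ is any smooth bounded matrix, and the data may be large.

We prove that a solution is global and converges uniformly to a homogeneous state if and only if a scale-invariant Morrey-type norm of $u$ is finite. No smallness of this norm is required. In particular, blow-up can neither be of type I nor occur with $u$ bounded in weak $L^{n/2}$. We deduce that radial solutions never blow up, in any dimension and for all such coefficients. Without symmetry, we obtain global boundedness in all dimensions for tensor-valued perturbations of the local sensing model and of the classical consumption model.

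**Key words:** chemotaxis; signal consumption; tensor-valued sensitivity; boundedness; type I blow-up

**MSC 2020:** 35B65 (primary); 35B40, 35B44, 35K55, 92C17 (secondary)

## 1 Introduction

Since the work of Keller and Segel [8], bacteria that respond to a nutrient which they consume have been described by systems of the form

$$u_t=\Delta\big(u\phi(v)\big)-\nabla\cdot\big(uS(x,u,v)\nabla v\big),\qquad v_t=\Delta v-uf(v).\tag{1.1}$$

The first operator models local sensing. The second allows for additional taxis, which may be attractive, repulsive or rotational [19]. Every flux $D(v)\nabla u-u\chi(v)\nabla v$ is covered, by taking $\phi=D$ and $S=(D'+\chi)I$. When the signal is produced, even radial solutions can blow up [17]. A basic question is to what extent consumption alone prevents this.

For $n\ge3$, large-data regularity results have relied on special algebraic structure. The classical model, with $\phi\equiv1$, $S=I$ and $f(v)=v$, has an entropy. Following results on small signals [14] and eventual smoothness [15], Shi, Wang and Yang [11] recently used this entropy to prove global classical solvability in all dimensions.

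The local sensing model, with $S\equiv0$, admits a duality estimate instead. From it, Li and Winkler [9] obtained classical solutions for $n\le2$, weak solutions for $n\ge3$, and eventual smoothness for $n=3$. The Hölder estimate of Bouton, Desvillettes and Dietert [5] is a stronger tool of the same kind, and it too depends on the exact form $u_t=\Delta(u\phi(v))$.

Much less is known without such structure. Ahn, Kang and Lee [1] recently settled the planar problem with linear diffusion and sign-changing sensitivities. For $n\ge3$ and general $S$, the results known to us concern small data [6] or generalized solutions [18].

**Main results.** We consider (1.1) in a bounded domain $\Omega\subset\mathbb R^n$, $n\ge2$, with smooth boundary, subject to

$$\big(\nabla(u\phi(v))-uS\nabla v\big)\cdot\nu=\nabla v\cdot\nu=0\ \text{ on }\partial\Omega,\qquad (u,v)(\cdot,0)=(u_0,v_0).\tag{1.2}$$

Throughout, we fix $M>0$ and assume that

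$$\begin{cases}\phi\in C^3([0,\infty))\text{ is positive},\\ f\in C^2([0,\infty)),\quad f(0)=0,\quad f>0\text{ on }(0,\infty),\\ S\in C^2(\overline\Omega\times[0,\infty)^2;\mathbb R^{n\times n})\text{ is bounded on }\mathcal D:=\overline\Omega\times[0,\infty)\times[0,M],\\ u_0,v_0\in W^{1,\infty}(\Omega),\quad 0\le u_0\not\equiv0,\quad 0\le v_0\le M.\end{cases}\tag{1.3}$$

Let $(u,v)$ be the maximal classical solution from Lemma 2.1, defined on $[0,T_{\max})$. The conclusion of each theorem below is that

$$T_{\max}=\infty,\qquad u(\cdot,t)\to\frac1{|\Omega|}\int_\Omega u_0\quad\text{and}\quad v(\cdot,t)\to0\quad\text{in }L^\infty(\Omega)\text{ as }t\to\infty.\tag{1.4}$$

**Theorem 1.1.** *Assume (1.3). Then (1.4) holds if and only if*

$$\sup\ r^{2-2n}\int_{t-r^2}^{t+r^2}\Big(\int_{\Omega\cap B_r(x)}u(y,s)\,dy\Big)^2ds<\infty,\tag{1.5}$$

*where the supremum is taken over $x\in\overline\Omega$, $r\in(0,1)$ and $4r^2<t<T_{\max}-4r^2$. In particular, if $T_{\max}<\infty$, then*

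$$\limsup_{t\nearrow T_{\max}}(T_{\max}-t)\|u(\cdot,t)\|_{L^\infty(\Omega)}=\infty\qquad\text{and}\qquad\sup_{x,r,t}\ r^{2-n}\int_{\Omega\cap B_r(x)}u(\cdot,t)=\infty.\tag{1.6}$$

This is an endpoint statement. The quantity in (1.5) is invariant under the scaling of (1.1), and it is finite for singular profiles such as $C|x|^{-2}$, $n\ge3$, with arbitrarily large $C$. For $n=2$, condition (1.5) follows from mass conservation, so (1.4) always holds. In higher dimensions we verify (1.5) for all radial solutions.

**Theorem 1.2.** *Assume (1.3), and let $\Omega$ be a ball. If $(u,v)$ is radially symmetric, then (1.4) holds.*

By uniqueness, this applies to all radial data when $S$ is a scalar function of $(|x|,u,v)$. It covers, for example, the repulsive model $u_t=\Delta u+\chi\nabla\cdot(u\nabla v)$, $v_t=\Delta v-uv$ for every $\chi>0$ and every $n$.

The same proof also gives unconditional results without symmetry.

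**Theorem 1.3.** *Assume (1.3). Then (1.4) holds in each of the following cases.*

*(i) We have $|S|\le\varepsilon$ on $\mathcal D$, where $\varepsilon>0$ depends only on $n,\phi,f$ and $M$.*

*(ii) We have $f(v)=v$, and there are $\chi>0$ and $\eta\in(0,1)$ such that*

$$v\,\big|S(x,u,v)-(\phi'(v)+\chi)I\big|^2\le(2-\eta)\chi\,\phi(v)\qquad\text{on }\mathcal D.$$

Part (i) contains the model of [9] in all dimensions, and part (ii) contains the model of [11]. We do not know whether (1.5) always holds for general $S$ and nonradial data when $n\ge3$.

**Main ideas.** We estimate the flux $u|\nabla v|$ on a cylinder by the *median* of $u$ on a later cylinder. Medians are useful because Moser's logarithmic estimate [10] controls them for drifts of any size (Lemma 2.4). The flux bound implies regularity, because the bounded subsolution $v$ is almost constant on all but boundedly many scales (Lemma 3.2).

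To prove the flux bound, we take the lowest level of $v$ at which it fails and consider almost extremal cylinders. The limiting signal equals that level up to some time $t_0$ and lies strictly below it afterwards. Before $t_0$, a covering argument shows that the flux is negligible (Lemma 3.1). After $t_0$, minimality of the level applies. The flux therefore concentrates at $t_0$, which forces a local mass of order $s^{-1/2}$ at time $t_0+s$. This is incompatible with (1.5) (Lemma 4.1).

The minimal-level argument is modelled on induction on energy [4], and the use of extremal cylinders on [13]. Constancy of backward limits of the signal is also used in [11], and logarithmic estimates are used in [1].

## 2 Preliminaries

Local solvability follows from Amann's theory of triangular systems [2, Theorems 14.4, 14.6 and 15.5] and the maximum principle.

**Lemma 2.1.** *There are $T_{\max}\in(0,\infty]$ and a unique maximal classical solution of (1.1)–(1.2) with components in $C^0([0,T_{\max});W^{1,n+1}(\Omega))\cap C^{2,1}(\overline\Omega\times(0,T_{\max}))$. For $t>0$ it satisfies $u>0$, $0\le v\le M$ and $\int_\Omega u=\int_\Omega u_0$. If $T_{\max}<\infty$, then $u$ is unbounded.*

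For $z=(x,t)$ we write

$$\begin{gathered}Q_r(z)=B_r(x)\times(t-r^2,t+r^2),\\ Q_r^-(z)=B_r(x)\times(t-r^2,t),\qquad Q_r^+(z)=B_r(x)\times(t+2r^2,t+3r^2),\end{gathered}$$

and we omit $z$ when $z=0$. The sets $Q_r(z)$ are the balls of the metric $d=\max\{|x-x'|,|t-t'|^{1/2}\}$.

Fix $K\ge1$. A *local solution* in a cylinder $Z=B\times(t_1,t_2)$ is a weak solution of

$$\begin{gathered}u_t=\nabla\cdot\big(A\nabla(u\phi(v))-ub\big),\qquad v_t=\nabla\cdot(A\nabla v)-uf(v),\\ 0\le v\le M,\qquad |b|\le K|\nabla v|,\end{gathered}\tag{2.1}$$

where $A=A(x)$ is symmetric with $\|A-I\|:=\sup|A-I|+\sup|\nabla A|\le\frac12$. We require qualitatively that $u$ and $v$ are Lipschitz on $\overline Z$, that $\min u>0$, that $\nabla v$ is continuous, and that $D^2v$ is bounded.

For $r\le1$, the *rescaling* $(r^2u,v,A,rb)(x_0+rx,t_0+r^2t)$ is again a local solution, and it does not increase $\|A-I\|$. Constants $c,C>0$ may depend on $n,\phi,f,M,K$ and on fixed sets, but not on the particular local solution.

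The first equation in (2.1) can be written as

$$u_t=\nabla\cdot(a\nabla u-u\beta),\qquad a=\phi(v)A,\quad \beta=b-\phi'(v)A\nabla v,\quad|\beta|\le C|\nabla v|.\tag{2.2}$$

For $\psi$ with compact support in space, it gives

$$\frac d{dt}\int u\psi=\int u\,\big\{\psi_t+\phi(v)\nabla\cdot(A\nabla\psi)+b\cdot\nabla\psi\big\}.\tag{2.3}$$

Thus local bounds for $\iint u(1+|\nabla v|)$ imply local bounds for $\sup_t\int u$.

The next lemma removes the boundary from the problem.

**Lemma 2.2.** *Let $K\ge2\sup_{\mathcal D}|S|$ and $\delta\in(0,\frac12]$. For all sufficiently small $\varrho>0$, all $x_0\in\overline\Omega$ and all $t_0\in(\varrho^2,T_{\max})$, the solution near $(x_0,t_0)$ can be transformed into a local solution in $Q_1^-$. The transformation consists of a volume-preserving change of variables, possibly a reflection, and a rescaling by $\varrho$, and it sends $(x_0,t_0)$ to $0$. Moreover,*

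$$\|A-I\|\le\delta,\qquad A=JJ^T,\qquad b=JSJ^T\nabla v$$

*for some matrix field $J$.*

**Proof.** In the interior we use translations. Near a boundary point, let $\gamma$ parametrize $\partial\Omega$, isometrically at that point, and put $\Psi(y',s)=\gamma(y')-s\nu(\gamma(y'))$. Replace $s$ by $y_n=\int_0^s|\det D\Psi(y',s')|\,ds'$.

The resulting coordinates preserve volume. With $J=\partial y/\partial x$, the equations take the form (2.1) in $\{y_n>0\}$, with vanishing normal fluxes on $\{y_n=0\}$. We have $A(0)=I$, and $A_{in}=0$ on $\{y_n=0\}$ for $i<n$. Even reflection of $u$ and $v$ therefore gives a weak solution across $\{y_n=0\}$ with Lipschitz $A$.

Finitely many such charts, each small enough that $|A-I|\le\delta/2$, cover $\overline\Omega$. Rescaling by a small $\varrho$ gives $|\nabla A|\le\delta/2$. ∎

We need four standard facts about the signal.

**Lemma 2.3.** *Local solutions in $Z=B\times(t_1,t_2)$ have the following properties.*

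*(i) If $r\le1$ and $Q_{2r}^-(z)\subset Z$, then*

$$\int_{Q_r^-(z)}uf(v)\le Cr^n\qquad\text{and}\qquad\int_{Q_r^-(z)}|\nabla v|^2\le Cr^{-2}\int_{Q_{2r}^-(z)}v^2\le Cr^n.$$

*(ii) If $v_j$ converges to a constant in $L^1_{loc}(Z)$, then $\nabla v_j\to0$ in $L^2_{loc}(Z)$.*

*(iii) Let $m\ge\sup_Zv$, and let $E_1,E_2\subset B\times(t_1,t_2]$ be compact, with $E_1$ strictly earlier than $E_2$. Then $\int_{E_1}(m-v)\le C\min_{E_2}(m-v)$.*

*(iv) If $r\le1$ and $Q_{2r}^-(z)\subset Z$, then*

$$|\nabla v(z)|\le\frac Cr+C\int_0^r s^{-n-2}\Big(\int_{Q_s^-(z)}u\Big)ds.$$

**Proof.** For (i), test the second equation by $\zeta^2$ and by $v\zeta^2$, where $\zeta$ is a cut-off function. For (ii), let $m$ be the limit. Testing by $\zeta$ shows that $u_jf(v_j)\to0$ in $L^1_{loc}$, and testing by $(v_j-m)\zeta$ then gives the claim.

Part (iii) is the weak Harnack inequality [16] for the nonnegative supersolution $m-v$. For (iv), the potential estimate of [7] bounds $|\nabla v(z)|$ by a constant times the mean of $|\nabla v|$ over a backward cylinder plus the displayed potential of the source. The mean is at most $C/r$ by (i). ∎

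A sequence $(U_j)$ is *bounded in measure* on $E$ if $\sup_j|E\cap\{U_j>\Lambda\}|\to0$ as $\Lambda\to\infty$. Moser's argument gives such bounds without any smallness of the drift.

**Lemma 2.4.** *Let $u_j$ be first components of local solutions in $Z$. Let $t_*\in(t_1,t_2)$, let $E\subset B\times(t_1,t_2]$ be compact, and let $U_j=u_j/\lambda_j$ with $\lambda_j>0$.*

*(i) If $|E\cap\{t>t_*,\,U_j\le1\}|\ge c>0$ for all $j$, then $(U_j)$ is bounded in measure on $E\cap\{t<t_*\}$.*

*(ii) If $|E\cap\{t<t_*,\,U_j\ge c\}|\ge c>0$ for all $j$, then $(1/U_j)$ is bounded in measure on $E\cap\{t>t_*\}$.*

**Proof.** We drop the index $j$. Let $\psi\in C_0^\infty(B)$ be radially nonincreasing and equal to $1$ on the projection of $E$, and put $\ell(t)=\int\psi^2\ln U/\int\psi^2$. Testing (2.2) by $\psi^2/u$ gives

$$\frac d{dt}\int\psi^2\ln U\ge c\int\psi^2|\nabla\ln U|^2-C\int\big(\psi^2|\beta|^2+|\nabla\psi|^2\big).$$

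Fix $t_1'>t_1$ earlier than both $E$ and $t_*$. By the weighted Poincaré inequality [10] and Lemma 2.3(i), there is a function $\tilde\ell$ on $(t_1',t_2)$ such that

$$0\le\tilde\ell-\ell\le C_1,\qquad\tilde\ell'\ge c\int\psi^2|\ln U-\ell|^2.$$

Put $\kappa=e^{\tilde\ell(t_*)}$ and let $s\ge2C_1$. On both $\{t<t_*,\,U>e^s\kappa\}$ and $\{t>t_*,\,U<e^{-s}\kappa\}$ we have $|\ln U-\ell|\ge\frac s2+|\tilde\ell-\tilde\ell(t_*)|$. The parts of these sets that lie in $E$ therefore have measure at most

$$C\int_{t_1'}^{t_2}\frac{\tilde\ell'\,dt}{\big(s/2+|\tilde\ell-\tilde\ell(t_*)|\big)^2}\le\frac Cs.$$

The hypothesis of (i) now bounds $\kappa$ from above, and that of (ii) bounds it from below. Both claims follow. ∎

## 3 Regions of almost constant signal

Let $\operatorname{med}_Eu=\inf\{\lambda:|E\cap\{u>\lambda\}|\le|E|/2\}$. This is at most twice the mean of $u$ over $E$. We call $Q_r(z)$ *admissible* in $Z$ if $r\le1$ and $Q_{2r}(z)\subset Z$, and we define

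$$\theta(z,r)=\frac{r^{-n-2}\int_{Q_r(z)}u\,(1+r|\nabla v|)}{\operatorname{med}_{Q_r^+(z)}u},\qquad\Theta(Z)=\sup_{Q_r(z)\text{ admissible}}\theta(z,r).$$

The ratio $\theta$ is invariant under rescaling, and $\Theta(Z)$ is finite for each individual local solution. For admissible cylinders and any constant multiple $U$ of $u$,

$$\int_{Q_r(z)}U(1+|\nabla v|)\le\Theta(Z)\,r^{n+1}\operatorname{med}_{Q_r^+(z)}U.\tag{3.1}$$

The central estimate improves on (3.1) where the signal is almost constant.

**Lemma 3.1.** *Consider local solutions in $Z$ such that $A_j\to I$ uniformly and $v_j\to m$ in $L^1_{loc}(Z)$ for a constant $m$. Suppose that $U_j=u_j/\lambda_j$ is bounded in measure on compact subsets of $Z$, and let $\Theta_j$ be an upper bound for $\Theta(Z)$ for the $j$-th solution. Then for each compact $E\subset Z$ there is $C$ such that, for all large $\Lambda$,*

$$\limsup_{j\to\infty}\ \frac1{\Theta_j}\int_{E\cap\{U_j>\Lambda\}}U_j(1+|\nabla v_j|)\le C\Lambda^{-1/n}.$$

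**Proof.** Choose $\rho_0\in(0,1)$ and $\psi\in C_0^\infty(Z;[0,1])$ with $\psi=1$ on the $3\rho_0$-neighbourhood of $E$ in the metric $d$. Constants are independent of $\Lambda$ unless stated otherwise.

*Step 1: Truncation.* Put $D=\phi(m)$, $H(s)=\Lambda s/(\Lambda+s)$ and $h_j=H(U_j)$. Let $c_1>0$ satisfy $a_j\ge c_1I$. By (2.2),

$$\partial_th_j-D\Delta h_j=\nabla\cdot F_j+\omega_j-g_j,\tag{3.2}$$

where

$$\begin{gathered}F_j=(a_j-DI)\nabla h_j-H'(U_j)U_j\beta_j,\qquad g_j=\frac\Lambda{c_1}|\beta_j|^2,\\ \omega_j=g_j-H''(U_j)(a_j\nabla U_j-U_j\beta_j)\cdot\nabla U_j.\end{gathered}$$

Since $s^2|H''|\le2\Lambda$ and $H'^2\le\frac\Lambda2|H''|$, Young's inequality gives $\omega_j\ge\frac{c_1}\Lambda|\nabla h_j|^2$. We also have $0\le h_j\le\Lambda$ and $sH'\le\Lambda$, and $\beta_j\to0$ in $L^2_{loc}$ by Lemma 2.3(ii).

Testing (3.2) by squares of cut-off functions shows that, for fixed $\Lambda$, the sequence $(\omega_j)$ is bounded in $L^1_{loc}$ and $(\nabla h_j)$ is bounded in $L^2_{loc}$. Because $a_j\to DI$ in $L^6_{loc}$, it follows that $F_j\to0$ in $L^{3/2}_{loc}$. Also $g_j\to0$ in $L^1_{loc}$.

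By the Aubin–Lions–Simon lemma [12], $(h_j)$ is precompact in $L^2_{loc}$. Each limit $h$ is a nonnegative supersolution of $h_t=D\Delta h$. Take a fixed cylinder compactly contained in $Z$ and later than $\operatorname{supp}\psi$. Since $h_j\le U_j$ and $(U_j)$ is bounded in measure, $h\le C$ on at least half of that cylinder. The weak Harnack inequality and (3.2) therefore give

$$\int_{\operatorname{supp}\psi}h_j+\int\psi\,\omega_j\le C\qquad\text{for all large }j.\tag{3.3}$$

*Step 2: A potential estimate.* Let $\gamma_j=\|\psi F_j\|_{L^{3/2}}+1/j$, so that $\gamma_j\to0$. Let $\mu_j$ be the measure with density

$$\psi\omega_j+|F_j||\nabla\psi|+\gamma_j^{-3/2}|\psi F_j|^{3/2}.$$

For large $j$, its total mass is at most a constant $C_2$. From (3.2),

$$\begin{aligned}(\partial_t-D\Delta)(\psi h_j)\le{}&\nabla\cdot(\psi F_j)+\psi\omega_j+|F_j||\nabla\psi|\\&+h_j(\psi_t+D\Delta\psi)-2D\nabla\cdot(h_j\nabla\psi).\end{aligned}$$

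We convolve with the heat kernel, which is bounded by $Cd^{-n}$ and has gradient bounded by $Cd^{-n-1}$.

Let $z\in E$ and $R\le\rho_0$. The last two terms are supported at distance at least $\rho_0$ from $Q_R^+(z)$, so by (3.3) they contribute at most $C$ there. For $k<n+2$, the mean of $d(\cdot,z')^{-k}$ over $Q_R^+(z)$ is at most $C\max\{R,d(z,z')\}^{-k}$. Using Hölder's inequality for $\psi F_j$, we obtain

$$\frac1{|Q_R^+|}\int_{Q_R^+(z)}h_j\le C+C\int_R^\infty\Big\{\frac{\mu_j(Q_s(z))}{s^n}+\gamma_j\frac{\mu_j(Q_s(z))^{2/3}}{s^{(2n+1)/3}}\Big\}\frac{ds}s.$$

Suppose that, for some $\rho>0$,

$$\mu_j(Q_s(z))\le(s/\rho)^{n+1}\qquad\text{for all }s\ge R.\tag{3.4}$$

Since also $\mu_j\le C_2$, the right-hand side is then at most $C_3(1+\rho^{-n})+C(\rho)\gamma_j$. Choose $\rho=(8C_3/\Lambda)^{1/n}$. For $\Lambda$ large and then $j$ large, (3.4) implies that the mean of $h_j$ over $Q_R^+(z)$ is at most $\Lambda/4$.

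*Step 3: Covering.* Let $z\in E$ satisfy $U_j(z)>\Lambda$, that is, $h_j(z)>\Lambda/2$. By continuity of $h_j$, (3.4) cannot hold for all small $R$. Hence

$$r(z)=\sup\big\{s>0:\ \mu_j(Q_s(z))>(s/\rho)^{n+1}\big\}$$

is positive and at most $C\rho$. It satisfies $\mu_j(Q_{r(z)}(z))\ge(r(z)/\rho)^{n+1}$.

For large $\Lambda$ we have $R:=5r(z)\le\rho_0$, and (3.4) holds for this $R$. By Step 2, $h_j>\Lambda/2$ on at most half of $Q_R^+(z)$. Therefore $\operatorname{med}_{Q_R^+(z)}U_j\le\Lambda$.

Vitali's lemma provides disjoint cylinders $Q_{r_i}(z_i)$, $r_i=r(z_i)$, such that the $Q_{5r_i}(z_i)$ cover $E\cap\{U_j>\Lambda\}$. By disjointness, $\sum r_i^{n+1}\le C_2\rho^{n+1}$. Applying (3.1) to each $Q_{5r_i}(z_i)$ bounds the integral in question by $C\Theta_j\Lambda\rho^{n+1}\le C\Theta_j\Lambda^{-1/n}$. ∎

As a first consequence, a bound for $\Theta$ forces subcritical decay of the local mass. We write

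$$N(r)=\sup_{-r^2<t<0}\ r^{-n}\int_{B_r}u(\cdot,t).$$

**Lemma 3.2.** *For each $\Theta_0>0$ there are $\delta>0$ and $C>0$ such that every local solution in $Q_1^-$ with $\|A-I\|\le\delta$ and $\Theta(Q_1^-)\le\Theta_0$ satisfies*

$$N(r)\le Cr^{-1/2}N(1)\qquad\text{for all }r\in(0,1].$$

**Proof.** Choose $C_0$ such that every solution of $U_t=D\Delta U$ in $Q_1^-$, with $D\in\phi([0,M])$ and $\|U\|_{L^1}\le1$, satisfies $U\le C_0$ in $Q_{1/2}^-$. Fix $\sigma\in(0,\frac18)$ with $C_0|B_2|<\sigma^{-1/2}$, and let $V(r)=\sup_{Q_r^-}v$. We claim that there is $\delta\in(0,\frac12)$ for which

$$\|A-I\|\le\delta\ \text{ and }\ V(1)-V(\delta)\le\delta\quad\Longrightarrow\quad N(\sigma)\le\sigma^{-1/2}N(1).\tag{3.5}$$

Otherwise, take counterexamples with $\delta=1/j$ and put $U_j=u_j/N_j(1)$. Along a subsequence, $V_j(1)\to m$. Lemma 2.3(iii) then gives $v_j\to m$ in $L^1_{loc}(Q_1^-)$.

By Lemma 3.1 and Lemma 2.3(ii), $(U_j)$ is locally equi-integrable and $U_j|\nabla v_j|\to0$ in $L^1_{loc}(Q_1^-)$. By (2.3), a subsequence of $(U_j)$ converges weakly in $L^1_{loc}$ to a solution of $U_t=\phi(m)\Delta U$. In particular, $U\le C_0$ in $Q_{1/2}^-$.

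To reach the top time, let $k\ge1$ and cover $B_{1/4}\times[-4^{-k},-4^{-k-1}]$ by admissible cylinders of radius $r=2^{-k-3}$ with bounded overlap. By (3.1) and the bound $\int_{B_1}U_j\le1$, the integral of $U_j|\nabla v_j|$ over this layer is at most $C\Theta_0r^{-1}4^{-k}\le C\Theta_02^{-k}$. These bounds are summable in $k$. Hence $U_j|\nabla v_j|\to0$ in $L^1(B_{1/4}\times(-\frac14,0))$.

Let $\psi\in C_0^\infty(B_{2\sigma};[0,1])$ equal $1$ on $B_\sigma$. By (2.3), the functions $t\mapsto\int U_j\psi$ are equicontinuous on $[-\frac14,0]$, so they converge uniformly to $\int U\psi$. Thus $\limsup_jN_j(\sigma)/N_j(1)\le C_0|B_2|<\sigma^{-1/2}$. This contradiction proves (3.5).

Choose $l\in\mathbb N$ with $\sigma^l\le\delta$. Since $V$ is monotone,

$$\sum_{k\ge0}\big(V(\sigma^k)-V(\delta\sigma^k)\big)\le lM.$$

After rescaling, (3.5) therefore gives $N(\sigma^{k+1})\le\sigma^{-1/2}N(\sigma^k)$ for all but at most $lM/\delta$ indices $k$. For the remaining indices we use the trivial bound $N(\sigma^{k+1})\le\sigma^{-n}N(\sigma^k)$. The lemma follows by iteration. ∎

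## 4 A scale-invariant bound for the flux

The hypotheses of Theorems 1.1 and 1.3 correspond to the following conditions on a local solution. Each is preserved under rescaling.

* **(H1)** For a fixed $L>0$ and all admissible $Q_r(x,t)$, we have $r^{2-2n}\int_{t-r^2}^{t+r^2}\big(\int_{B_r(x)}u\big)^2\le L$.
* **(H2)** We have $|b|\le\delta|\nabla v|$.
* **(H3)** We have $f(v)=v$ and $\min v>0$, and $v\,|b-(\phi'(v)+\chi)A\nabla v|^2\le(2-\eta)\chi\phi(v)|\nabla v|^2$ for fixed $\chi>0$ and $\eta\in(0,1)$.

**Lemma 4.1.** *Fix one of the conditions (H1)–(H3). There are $\delta\in(0,\frac12]$ and $\Theta_0>0$ such that every local solution in $Q_2$ that satisfies this condition and $\|A-I\|\le\delta$ has $\theta(0,1)\le\Theta_0$.*

**Proof.** *Step 1: An extremal sequence at the lowest bad level.* Call $m\in[0,M]$ *good* if the assertion holds, with some $\delta$ and $\Theta_0$, for all such solutions with $v\le m$. Otherwise call $m$ *bad*. Suppose that $M$ is bad, and let $m_*$ be the infimum of the bad levels.

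Each $m_j=\min\{M,m_*+1/j\}$ is bad. So there are local solutions in $Q_2$ that satisfy the hypotheses with $\delta=1/j$, and for which $v_j\le m_j$ and $\Theta(Q_2)\ge2j$. By rescaling an almost extremal admissible cylinder, we may assume that

$$\theta_j:=\theta(0,1)\ge j\qquad\text{and}\qquad\Theta(Q_2)\le2\theta_j.$$

Put $\lambda_j=\operatorname{med}_{Q_1^+}u_j$ and $U_j=u_j/\lambda_j$, so that

$$\int_{Q_1}U_j(1+|\nabla v_j|)=\theta_j.\tag{4.1}$$

By Lemma 2.4(i), $(U_j)$ is bounded in measure on compact subsets of $B_2\times(-4,2)$. In particular, its medians on any fixed cylinder compactly contained in this set are bounded. A finite covering and (3.1) give

$$\int_EU_j(1+|\nabla v_j|)\le C(E)\,\theta_j\qquad\text{for compact }E\subset B_2\times(-4,2).\tag{4.2}$$

Along a subsequence, $\lambda_j\to\lambda\in[0,\infty]$ and $v_j\rightharpoonup v\le m_*$ weakly-$*$ in $L^\infty$. Let $t_0\in[-4,4]$ be the largest time such that $v=m_*$ a.e. in $B_2\times(-4,t_0)$.

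*Step 2: The flux concentrates at $t_0$.* Let $Z'$ be a cylinder compactly contained in $B_2\times(t_0,2)$. By the definition of $t_0$ and Lemma 2.3(iii), there is $m<m_*$ with $v_j\le m$ in $Z'$ for large $j$. This level $m$ is good. Hence

$$\Theta(Z')\le C(Z')\qquad\text{for all large }j.\tag{4.3}$$

As in (4.2), it follows that

$$\int_EU_j(1+|\nabla v_j|)\le C(E)\qquad\text{for compact }E\subset B_2\times(t_0,2).\tag{4.4}$$

Before $t_0$, the functions $m_j-v_j\ge0$ tend to zero weakly, and therefore in $L^1$. Lemma 3.1 applies in $B_2\times(-4,\min\{t_0,2\})$ with $\Theta_j=2\theta_j$. On a compact set, the region $\{U_j\le\Lambda\}$ contributes at most $C\Lambda$ to the flux integral. Letting $j\to\infty$ and then $\Lambda\to\infty$, and using (4.4), we obtain

$$\int_EU_j(1+|\nabla v_j|)=o(\theta_j)\qquad\text{for compact }E\subset\big(B_2\times(-4,2)\big)\setminus\{t=t_0\}.\tag{4.5}$$

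Comparison with (4.1) shows that $|t_0|\le1$.

For $r\le\frac14$, cover $B_1\times(t_0-r^2,t_0+r^2)$ by cylinders $Q_r(x_i,t_0)$ with $x_i\in B_1$ and bounded overlap. These are admissible. Then (4.1), (4.5) and (3.1) give

$$\theta_j\le o(\theta_j)+\frac{C\theta_j}r\int_{t_0+2r^2}^{t_0+3r^2}\int_{B_{5/4}}U_j.$$

Consequently there is $c_1>0$ such that

$$\liminf_{j\to\infty}\int_{t_0+2r^2}^{t_0+3r^2}\int_{B_{5/4}}U_j\ge c_1r\qquad\text{for all }r\in(0,\tfrac14].\tag{4.6}$$

We now reach a contradiction in each of three cases, which together exhaust all possibilities.

*Step 3: (H1) holds and $\lambda>0$.* A finite covering gives

$$\int_{t_0}^{t_0+1/4}\Big(\int_{B_{5/4}}U_j\Big)^2dt\le C.$$

By (4.6) and the Cauchy–Schwarz inequality, each interval $(t_0+2r^2,t_0+3r^2)$ contributes at least $c_1^2$ to this integral in the limit inferior. For $r=2^{-k}$, $k\ge2$, these intervals are disjoint. This is impossible.

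*Step 4: (H3) holds and $\lambda>0$.* By (4.2) and (2.3),

$$\sup_{|t|\le3/2}\int_{B_{3/2}}U_j\le C\theta_j.$$

Thin slabs around $t_0$ therefore carry an arbitrarily small multiple of $\theta_j$ in mass. With (4.5), this gives $\int_{Q_1}U_j=o(\theta_j)$. Lemma 7.1 gives $\int_{Q_1}U_j|\nabla v_j|^2\le C(\lambda_j^{-1}+\theta_j)\le C\theta_j$. By the Cauchy–Schwarz inequality, the left-hand side of (4.1) is $o(\theta_j)$, a contradiction.

*Step 5: (H2) holds or $\lambda=0$.* We claim that there is $C_1$ such that

$$U_j|b_j|\le C_1(t-t_0)^{-1/2}U_j+e_j\qquad\text{in }B_{3/2}\times(t_0,t_0+\tfrac12),\tag{4.7}$$

where $e_j\ge0$ tends to zero in $L^1(B_{3/2}\times I)$ for every compact $I\subset(t_0,t_0+\frac12]$.

Under (H2), this follows from (4.4) with $e_j=U_j|\nabla v_j|/j$.

Suppose instead that $\lambda=0$. By (4.4) and (2.3), $\sup_t\int U_j$ is locally bounded after $t_0$. In view of (4.3), Lemma 3.2 gives

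$$\int_{Q_s^-(z)}U_j\le C(I)s^{n+3/2}$$

for $z\in\overline B_{3/2}\times I$, all $s\le s_0(I)$ and all large $j$. Use this for small $s$, and (4.4) for larger $s$, in Lemma 2.3(iv) with $r=\frac14\sqrt{t-t_0}$. The result is

$$|\nabla v_j|\le C(t-t_0)^{-1/2}+C(I)\lambda_j\qquad\text{in }B_{3/2}\times I,$$

with the first constant independent of $I$. This proves (4.7).

Now let

$$R(t)=\tfrac43+2C_1\sqrt{t-t_0},\qquad\psi(x,t)=\big(R(t)^2-|x|^2\big)_+^3,$$

and choose $\tau\in(0,\frac12)$ with $R(t_0+\tau)\le\frac32$. On $(t_0,t_0+\tau)$ we have

$$\psi_t\ge C_1(t-t_0)^{-1/2}|\nabla\psi|\qquad\text{and}\qquad\Delta\psi\ge-C\psi.$$

By (2.3) and (4.7), the function $y_j(t)=\int U_j\psi$ satisfies

$$y_j'\ge-Cy_j-C\int_{B_{3/2}}\big(e_j+U_j/j\big).$$

The mean of $y_j$ over $(t_0+\tau/2,t_0+\tau)$ is bounded, by (4.4). Hence $y_j\le C+o(1)$ on each compact subinterval of $(t_0,t_0+\tau/2]$, with $C$ independent of the subinterval.

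Since $\psi\ge c$ on $B_{5/4}$, the left-hand side of (4.6) is at most $Cr^2$ for small $r$. This contradicts (4.6) and completes the proof. ∎

## 5 Boundedness and stabilization. Proof of Theorems 1.1 and 1.3

Lemmas 4.1 and 3.2 together give a uniform bound for $\nabla v$. The remaining steps are standard.

**Proof of Theorems 1.1 and 1.3.** If (1.4) holds, then $u$ is bounded, and (1.5) is immediate. If either quantity in (1.6) is finite, then (1.5) holds; for the first one, note that $T_{\max}-s\ge3r^2$ in the integral in (1.5). It therefore remains to derive (1.4) from each set of hypotheses. We may assume $v_0\not\equiv0$, since otherwise $u$ solves a heat equation. Then $v>0$ for $t>0$.

The local solutions from Lemma 2.2 satisfy one of (H1)–(H3):

* Under (1.5) they satisfy (H1), with $L$ independent of the chart. Indeed, a ball of radius $r$ in a chart corresponds, at most two-to-one, to a set covered by boundedly many balls of radius $r$ in $\Omega$.
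* For Theorem 1.3(i), apply Lemma 4.1 with $K=1$ and (H2), and set $\varepsilon=\delta/2$. Since $|J|^2\le\frac32$, condition (H2) holds.
* For Theorem 1.3(ii), we have $b-(\phi'+\chi)A\nabla v=J\big(S-(\phi'+\chi)I\big)J^T\nabla v$. So (H3) holds with $\eta/2$ in place of $\eta$ once $\|A-I\|$ is small.

Let $\tau=\min\{1,T_{\max}/2\}$. Choose $\varrho<\sqrt\tau$ so small that Lemmas 4.1 and 3.2 both apply to these local solutions. For every $x_0\in\overline\Omega$ and $t_0\in[\tau,T_{\max})$, Lemma 4.1 gives $\Theta(Q_1^-)\le\Theta_0$, and mass conservation gives $N(1)\le C$. Lemma 3.2 yields $\int_{Q_s^-}u\le Cs^{n+3/2}$ for all $s\le1$. Lemma 2.3(iv) then gives $|\nabla v(x_0,t_0)|\le C$, uniformly in $(x_0,t_0)$.

Thus (2.2) is uniformly parabolic with bounded drift for $t\ge\tau/2$. The local boundedness and Hölder estimates of [3], together with mass conservation, show that $u$ is bounded and uniformly Hölder continuous for $t\ge\tau$. By Lemma 2.1, $T_{\max}=\infty$.

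Harnack's inequality [3] and mass conservation give $u\ge c>0$ for $t\ge3$. Comparison with solutions of $y'=-cf(y)$ shows that $\|v(\cdot,t)\|_{L^\infty}\to0$.

Testing the second equation by $v$ gives $\nabla v\in L^2(\Omega\times(0,\infty))$. With $\bar u_0=|\Omega|^{-1}\int_\Omega u_0$, testing the first equation by $u-\bar u_0$ and using Poincaré's inequality gives

$$\frac d{dt}\int_\Omega(u-\bar u_0)^2+c\int_\Omega(u-\bar u_0)^2\le C\int_\Omega|\nabla v|^2.$$

Hence $u\to\bar u_0$ in $L^2(\Omega)$. By the Hölder bound, the convergence is uniform. ∎

## 6 Radial solutions. Proof of Theorem 1.2

For radial solutions, the cumulative mass is monotone in the radius. This turns the logarithmic estimate into pointwise information.

**Lemma 6.1.** *Let $n\ge3$, let $\Omega$ be a ball centred at the origin, and let $(u,v)$ be radial. Then there is $C>0$ such that*

$$\int_{\Omega\cap B_r}u(\cdot,t)\le Cr^{n-2}\qquad\text{for all }r>0\text{ and }t\in(0,T_{\max}).$$

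**Proof.** Suppose not. Choose $(r_j,t_j)$ such that $r^{2-n}\int_{\Omega\cap B_r}u(\cdot,t)$ attains its maximum $\lambda_j$ over $\{r>0,\ t\le t_j\}$ at $(r_j,t_j)$, with $\lambda_j\to\infty$. Mass conservation gives $r_j\to0$, and $(t_j)$ stays away from $0$.

Rescale by $r_j$ around $(0,t_j)$. For large $j$, this gives local solutions with $A=I$ in any fixed backward cylinder. Put

$$U_j=u_j/\lambda_j,\qquad p_j(r,t)=\int_{B_r}U_j(\cdot,t).$$

Then $p_j$ is increasing in $r$, and

$$p_j\le r^{n-2}\quad\text{for }t\le0,\qquad p_j(1,0)=1.\tag{6.1}$$

Integrating (2.2) over $B_r$ gives

$$\partial_tp_j=\partial_r\big(\phi(v_j)\partial_rp_j\big)+\Big(q_j-\frac{n-1}r\phi(v_j)\Big)\partial_rp_j,\qquad|q_j|\le C|\partial_rv_j|.\tag{6.2}$$

Test (6.2) by $p_j\zeta^2$ and use Lemma 2.3(i). This shows that $(\partial_rp_j)$ is bounded in $L^2$ on compact subsets of $(0,\infty)\times(-\infty,0]$. The same then holds for $(U_j)$ away from $x=0$.

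*Step 1: The mass cannot arrive at the last instant.* We claim that

$$\liminf_{j\to\infty}\int_{-1}^0p_j(3,t)\,dt>0.\tag{6.3}$$

Otherwise, along a subsequence, there are $\tau_j\searrow0$ with $\varepsilon_j:=p_j(3,-\tau_j)\to0$. Fix $k\ge4$, and put

$$\rho=2/k,\qquad\rho_i=1+i\rho,\qquad s_i=\max_{-\tau_j\le t\le0}p_j(\rho_i,t)\qquad(0\le i\le k).$$

On $(\rho_{i-1},\rho_i)\times[-\tau_j,0]$, the function $w=s_i+\varepsilon_j-p_j$ is a positive solution of (6.2). It is decreasing in $r$, and $w(\cdot,-\tau_j)\ge s_i$.

Choose $\psi\in C_0^\infty((\rho_{i-1},\rho_i);[0,1])$ with $\int\psi^2\ge\rho/2$ and $|\psi'|\le C/\rho$. Testing by $\psi^2/w$ gives

$$\frac d{dt}\int\psi^2\ln w\,dr\ge-\frac C\rho-C\int_{\rho_{i-1}}^{\rho_i}|\partial_rv_j|^2dr.$$

The shell $\{\rho_{i-1}<|x|<\rho_i\}$ is covered by $C\rho^{1-n}$ balls of radius $\rho$. By Lemma 2.3(i), once $\tau_j\le\rho^2$, the time integral of the right-hand side is at least $-C\rho$.

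The $\psi^2$-weighted mean of $\ln w$ thus stays above $\ln s_i-C$. By monotonicity, $w(\rho_{i-1},t)\ge cs_i$ for all $t\in[-\tau_j,0]$, with $c\in(0,1)$ independent of $k$. This means that

$$s_{i-1}\le(1-c)s_i+\varepsilon_j.$$

By iteration and (6.1), $1\le s_0\le(1-c)^k3^{n-2}+k\varepsilon_j$. This fails when $k$ and then $j$ are large, which proves (6.3).

*Step 2: The signal disappears.* By (6.1) and (6.3), there are $\tau,\varepsilon,c>0$ such that, for large $j$,

$$\int_{-1}^{-\tau}\int_{B_3\setminus B_\varepsilon}U_j\ge c.$$

By the $L^2$ bound, $U_j\ge c'$ on a subset of this region of measure at least $c'>0$. Lemma 2.4(ii) shows that $(1/U_j)$ is bounded in measure on $B_4\times(-\tau,0)$.

On the same cylinder, Lemma 2.3(i) gives $\iint U_jf(v_j)\le C/\lambda_j\to0$. Hence $f(v_j)\to0$ in measure. Since $f>0$ on $(0,M]$, also $v_j\to0$ in measure. By Lemma 2.3(i) again, $\nabla v_j\to0$ in $L^2(B_3\times(-\tau/2,0))$.

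*Step 3: Passing to the limit.* Along a subsequence, $p_j$ converges weakly to a bounded solution of

$$p_t=\phi(0)\Big(p_{rr}-\frac{n-1}rp_r\Big)\qquad\text{in }(\tfrac12,2)\times(-\tfrac\tau2,0).$$

This solution is smooth up to $t=0$. The weak form of (6.2), taken up to the final time, gives $p_j(\cdot,0)\to p(\cdot,0)$ in distributions. By monotonicity, the convergence is also pointwise.

Thus $p\le r^{n-2}$, with equality at $(1,0)$. At that point, $p_t\ge0$, $p_r=n-2$ and $p_{rr}\le(n-2)(n-3)$. The equation gives

$$0\le p_t\le-2(n-2)\phi(0)<0,$$

a contradiction. ∎

**Proof of Theorem 1.2.** For $n=2$, condition (1.5) follows from mass conservation. Let $n\ge3$.

If $|x|\le2r$, Lemma 6.1 gives $\int_{\Omega\cap B_r(x)}u\le C(3r)^{n-2}$. If $|x|>2r$, then $B_{2|x|}$ contains at least $c(|x|/r)^{n-1}$ disjoint rotated copies of $B_r(x)$. Therefore

$$\int_{\Omega\cap B_r(x)}u\le C(r/|x|)^{n-1}|x|^{n-2}\le Cr^{n-2}.$$

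So (1.5) holds, and Theorem 1.1 applies. ∎

## 7 Appendix

The following estimate is used only for Theorem 1.3(ii). It localizes the well-known entropy inequality of the classical model; compare [11, 15].

**Lemma 7.1.** *If $\|A-I\|$ is sufficiently small, then every local solution in $Q_2$ that satisfies (H3) obeys*

$$\int_{Q_1}u|\nabla v|^2\le Cm,\qquad\text{where}\quad m=1+\sup_{|t|\le3/2}\int_{B_{3/2}}u.$$

**Proof.** Let $Z_1=B_{5/4}\times(-\frac54,\frac54)$, and put $w=\ln v$, $\Phi=|\nabla v|^2/(2v)$ and $W=u/m$. Testing the second equation by $w$ times a cut-off function, and using that $v\ln v$ is bounded, gives $\int_{Z_1}\Phi\le Cm$.

Let $k=4(n+1)$ and $\zeta=\psi^k$, where $\psi\in C_0^\infty(Z_1;[0,1])$ equals $1$ on $Q_1$. Differentiate the second equation in $x_l$, test by $\zeta w_{x_l}$, and sum over $l$. Then add the second equation tested by $-\frac12\zeta|\nabla w|^2$. The result is

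$$\begin{aligned}&\iint\zeta\big(\nabla u\cdot\nabla v+u\Phi\big)+\sum_l\iint\zeta v\,A\nabla w_{x_l}\cdot\nabla w_{x_l}\\&\qquad=\iint\Phi\big(\zeta_t+\nabla\cdot(A\nabla\zeta)\big)-\sum_l\iint A_{x_l}\nabla v\cdot\nabla(\zeta w_{x_l}).\end{aligned}$$

By Young's inequality,

$$\iint\zeta\big(\nabla u\cdot\nabla v+u\Phi\big)\le C\int_{Z_1}\Phi\le Cm.\tag{7.1}$$

Put $X=|\nabla u|/\sqrt u$, $Y=\sqrt{u/v}\,|\nabla v|$ and $\delta=\|A-I\|$. Test (2.2) by $\zeta\ln W$ and add $\chi$ times (7.1). By (H3), the terms without derivatives of $\zeta$ are bounded below by the integral of $\zeta$ times

$$(1-\delta)\phi X^2-\Big(\sqrt{(2-\eta)\chi\phi}+\chi\delta\sqrt M\Big)XY+\frac\chi2Y^2.$$

For small $\delta$, this is at least $c(X^2+Y^2)$. Applying Young's inequality to the remaining terms, we obtain

$$\iint\zeta(X^2+Y^2)\le Cm+Cm\iint\psi^{k-2}W(1+\ln^2W).\tag{7.2}$$

By the choice of $k$, for every $\varepsilon>0$,

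$$\psi^{k-2}W(1+\ln^2W)\le C+C\psi^{k-2}W^{1+\frac1{2n}}\le\varepsilon\zeta W^{1+\frac1n}+C(\varepsilon).$$

Since $\int_{B_{3/2}}W\le1$, the Hölder and Sobolev inequalities give

$$\iint\zeta W^{1+\frac1n}\le C\iint\big|\nabla\sqrt{\zeta W}\big|^2\le\frac Cm\iint\zeta X^2+C.$$

For small $\varepsilon$, the last term of (7.2) can therefore be absorbed. The claim follows because $u|\nabla v|^2\le MY^2$. ∎
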